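\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\wt}{wt}

\title{Weak disorder for lattice trees and lattice animals\\ above eight dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study spread-out lattice trees and lattice animals in an i.i.d.\ environment on $\Z^d$, $d>8$. When the disorder is weak, we show that the quenched and annealed growth constants coincide and that the susceptibility has exponent $1/2$ almost surely. The main step is an exponential tail, uniform up to the critical point, for the intersection of two independent polymers.
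\end{abstract}

\section{Introduction}

Lattice trees and lattice animals are the standard models of branched polymers with excluded volume. In a homogeneous medium they are well understood above the upper critical dimension $8$. For spread-out models, the lace expansion has given the mean-field exponents \cite{HS90,HHS03}, the scaling limit of trees \cite{DS98} and a near-critical bound on the two-point function \cite{LS24}.

In a random medium, the first question is whether the partition function grows at the same exponential rate as its mean. For directed polymers this holds at weak disorder in high dimensions, by a second moment computation \cite{IS88,Bol89}. For the self-avoiding walk, such a weak disorder phase was predicted by Le Doussal and Machta \cite{LDM91}. Lacoin recast the prediction in terms of connective constants on percolation clusters. He proved that the two rates differ in the plane \cite{Lac14a}, and close to the percolation threshold in high dimensions \cite{Lac14b}. See also \cite{CS16}.

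For branched polymers, the Harris criterion \cite{Har74} reads $d\nu>2$ with $\nu=1/4$, and so it predicts a weak disorder phase for $d>8$. To our knowledge, this phase has not been shown to exist in any dimension. The rigorous work on animals with i.i.d.\ weights that we know of concerns the zero-temperature problem of greedy animals, see for instance \cite{GK94}.

The second moment of the partition function is an exponential moment of the intersection of two independent polymers. Without excluded volume such moments are infinite. The intersection has only stretched exponential tails, both for random walk ranges \cite{KMSS94} and for branching random walk ranges \cite{AS24}. Correspondingly, the trail that a simple random walk leaves in a random scenery can be detected in every dimension \cite{BP13}. The usual diagrammatic bounds discard the avoidance between branches, so they cannot suffice here.

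In this article we keep that avoidance, and we establish the weak disorder phase in every dimension $d>8$.

\subsection{Definition of the model and main result}

Let $|x|$ be the supremum norm on $\Z^d$, let $\br{x}=\max(|x|,1)$ and let $\Lambda_r=\{x\in\Z^d:|x|\le r\}$. Two sites are joined by an edge if $0<|x-y|\le L$, and $\Delta$ is the degree of this graph. A \emph{lattice animal} is a finite connected subgraph, and a \emph{lattice tree} is an animal without cycles. We fix one of these two classes and call its members \emph{polymers}. A polymer $S$ has vertex set $V(S)$, edge set $E(S)$ and size $|S|=|E(S)|$.

Let $a_n$ be the number of polymers of size $n$ that contain $0$, and let $\lambda=\lim a_n^{1/n}$. For $h\ge0$, set
\[
w_h(S)=(\lambda e^{h})^{-|S|},\qquad G_h(x)=\sum_{S\ni 0,x}w_h(S),\qquad \chi_h=\sum_xG_h(x)=\sum_{S\ni0}|V(S)|\,w_h(S).
\]
We use the following two facts about the homogeneous model. For $d>8$ and $L\ge L_0(d)$, there are $C,c>0$ such that
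\begin{align}
G_h(x)&\le C\br{x}^{2-d}\exp(-ch^{1/4}|x|), && h\in[0,1],\ x\in\Z^d,\label{H}\\
ch^{-1/2}&\le\chi_h\le Ch^{-1/2}, && h\in(0,1].\label{chi}
\end{align}
For small $h>0$, \eqref{H} is \cite[Theorems 1.1 and 1.2]{LS24}, and it extends to $[0,1]$ by monotonicity. The upper bound in \eqref{chi} follows by summation, and the lower bound holds in all dimensions \cite{BFG86,TH87}.

The environment is a family $(\xi_e)$ of i.i.d.\ non-negative variables indexed by the edges. Its law is $\PP$, and each $\xi_e$ has mean $1$ and variance $\sigma^2$. With $\xi(S)=\prod_{e\in E(S)}\xi_e$, define
\[
Z_n=\sum_{S\ni0,\ |S|=n}\xi(S),\qquad \chi^\xi_h=\sum_{S\ni0}|V(S)|\,w_h(S)\,\xi(S).
\]
Their means are $a_n$ and $\chi_h$. Let $\mathcal C$ be the event that $0$ lies in an infinite cluster of edges with $\xi_e>0$. Our main result is the following.

\begin{theorem}\label{main}
Let $d>8$ and $L\ge L_0(d)$. There exists $\sigma_0=\sigma_0(d,L)>0$ such that, if $\sigma\le\sigma_0$, then $\PP(\mathcal C)>0$ and, almost surely on $\mathcal C$,
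\begin{equation}\label{growth}
\lim_{n\to\infty}Z_n^{1/n}=\lambda
\end{equation}
and
\begin{equation}\label{gamma}
\lim_{h\downarrow0}\frac{\log\chi_h^\xi}{\log(1/h)}=\frac12 .
\end{equation}
Moreover, the variables $\log(\chi^\xi_h/\chi_h)$, $h\in(0,1]$, are tight under $\PP(\,\cdot\mid\mathcal C)$.
\end{theorem}

The choice $\xi_e=p^{-1}\mathbf 1_{\{e\text{ open}\}}$ covers bond percolation with $p$ close to $1$. Almost surely, each vertex of the infinite cluster then belongs to $(p\lambda)^{n+o(n)}$ open polymers of size $n$.

Some restriction on the disorder is necessary. Indeed $\EE\sqrt{Z_n}\le a_n(\EE\sqrt{\xi_e})^n$, so \eqref{growth} fails when $\EE\sqrt{\xi_e}<\lambda^{-1/2}$. We work with the spread-out model only because \eqref{H} is available for it. The proof applies to the nearest-neighbour model in any dimension $d>8$ in which \eqref{H} holds.

We also compare the shapes of the polymers. Let $P_h(S)=|V(S)|w_h(S)/\chi_h$ be the homogeneous law on polymers containing $0$, with expectation $E_h$. Let $E^\xi_{h,r}$ be the expectation for the law on pairs $(x,S)$, with $x\in\Lambda_r\cap V(S)$, that is proportional to $|V(S)|w_h(S)\xi(S)$.

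\begin{theorem}\label{shape}
Under the assumptions of Theorem~\ref{main}, there is $C=C(d,L)$ such that, for all $h,\varepsilon\in(0,1]$, $r\ge1$ and $|F|\le1$,
\[
\PP\Big(\big|E^\xi_{h,r}[F(S-x)]-E_h[F]\big|>\varepsilon\Big)\le C\varepsilon^{-2}r^{-1/8}.
\]
The event is understood to occur if the normalising constant of $E^\xi_{h,r}$ vanishes.
\end{theorem}

Thus every limit law under $P_h$ holds in the quenched sense, in probability, provided that $r\to\infty$ as $h\downarrow0$, however slowly. For trees this applies to the convergence to integrated super-Brownian excursion \cite{DS98}.

\subsubsection{Quenched behaviour via intersection tails}

Both theorems are deduced from a statement that does not involve the environment. For a finite non-empty set $A\subset\Z^d$, let
\[
\rho_h(A)=\frac1{\chi_h}\sum_{S:\,A\subset V(S)}|V(S)|\,w_h(S).
\]
If $0\in A$, this is $P_h(A\subset V(S))$.

\begin{theorem}\label{EIT}
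Let $d>8$ and $L\ge L_0(d)$. There is $C$ such that, for all $k\ge1$ and $h\in(0,1]$,
\begin{equation}\label{moments}
\sum_{A\ni0,\ |A|=k+1}(\diam A)^{1/4}\rho_h(A)^2\le C^k.
\end{equation}
In particular, $\sup_{h\in(0,1]}E_h\otimes E_h\big[e^{\beta|V(S)\cap V(S')|}\big]<\infty$ for some $\beta>0$.
\end{theorem}

In the terminology of \cite{BPP98}, the polymers have exponential intersection tails. To reach the quenched statements, we bound variances by the intersections of two copies in the same medium, and we apply the Borel--Cantelli lemma along a sparse sequence. This is the scheme of Bolthausen and Sznitman \cite{BS02}. See \cite{BZ08,FLS22} for versions based on $\ell^2$ norms of hitting probabilities.

\subsubsection{Sketch of proof}

Suppose that two polymers share $k$ points in a box of side $\ell$. The tree-graph inequality \cite{AN84} assigns to this situation a weight of order $(Ck\ell^{8-d})^k$, which is too large when $k\gg\ell^{d-8}$. However, two independent branches of diameter $\ell$ meet with probability of order $\ell^{8-d}$. So this is exactly the regime in which the branches of a \emph{single} polymer have difficulty avoiding each other. The proof of Theorem~\ref{EIT} has two parts.

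\medskip
\noindent\textbf{Repulsion between branches}: In Section~\ref{SecRep} we show that $N$ disjoint branches of length $\ell$, issued from a cube of side $\ell$, each pay a factor $(1+N\ell^{8-d})^{-1}$. A second moment bound shows that their side pieces collide often. The algorithm of Kleitman and Winston \cite{KW82} turns this into a bound that is exponential in $N$.

\medskip
\noindent\textbf{Summation over scales}: In Section~\ref{SecSum} we sum over pairs of skeletons, ordering their lines by length as in perturbative field theory \cite{Hep66,dCR81}. The repulsion cancels the factorial number of ways of closing loops. Power counting then shows that the sum over lengths costs only a constant per line.

\section{Notations}

From now on $d>8$ and $L\ge L_0(d)$. The constants $C,c>0$ depend only on $d$ and $L$, and may change from line to line. A \emph{dyadic cube} of side $2^j$, $j\ge0$, is a set $2^jy+\{0,\dots,2^j-1\}^d$ with $y\in\Z^d$.

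\paragraph{Convolutions.} Let $g(x)=\br{x}^{2-d}$. Since $(g*g)(x)\le C\br{x}^{4-d}$ and $d>8$, we have
\begin{equation}\label{square}
\|G_0*G_0\|_2<\infty .
\end{equation}
Splitting $\sum_vf(v)g(x-v)$ according to whether $|x-v|\ge|x|/2$ gives
\begin{equation}\label{conv}
\|f\|_1\le\varepsilon\ \text{ and }\ 0\le f\le\varepsilon\br{\cdot}^{-d}\quad\Longrightarrow\quad f*g\le C\varepsilon g .
\end{equation}

\paragraph{Marked weights.} Set $\mu_h(S)=w_0(S)-w_h(S)$, so that $0\le\mu_h(S)\le h|S|w_0(S)$. As $|S|\le\Delta|V(S)|$, we get for $h\le1$
\begin{equation}\label{mu}
\sum_{S\ni0}\mu_h(S)\le\Delta\int_0^h\chi_{u}\,du\le Ch^{1/2}.
\end{equation}
Taking $h=1/M$ in \eqref{chi} and \eqref{mu} yields, for $M\ge1$,
\begin{equation}\label{sizes}
\sum_{S\ni0,\ |S|\le M}|V(S)|w_0(S)\le CM^{1/2},\qquad\sum_{S\ni0,\ |S|\ge M}w_0(S)\le CM^{-1/2}.
\end{equation}

\paragraph{Completion.} Consider a non-empty family of edge-disjoint paths in a polymer $S$, possibly of length zero. We \emph{complete} it by assigning the other edges of $S$, one at a time, to a member of the family that already contains one of their endpoints. The result is a family of polymers whose edge sets partition $E(S)$. All such choices are made by a fixed rule. Completing three paths issued from a common branch point gives the tree-graph bound
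\begin{equation}\label{tg}
\sum_{S\ni u,y,y'}w_h(S)\le\sum_bG_h(b-u)G_h(y-b)G_h(y'-b).
\end{equation}

\section{Repulsion between branches}\label{SecRep}

This section is devoted to the following estimate.

\begin{proposition}\label{repulsion}
Let $Q$ be a dyadic cube of side $\ell$ and let $1\le N\le2\Delta\ell^d$. For $i\le N$, let $x_i\in Q$ and $y_i\in\Z^d$ satisfy $\br{y_i-x_i}\ge\ell$. Then
\begin{equation}\label{water}
\sum_{\substack{S_i\ni x_i,y_i\ (i\le N)\\ \textnormal{edge-disjoint}}}\ \prod_{i=1}^Nw_0(S_i)\le\Big(\frac{C\ell^{2-d}}{1+N\ell^{8-d}}\Big)^N .
\end{equation}
\end{proposition}

Let $s=N\ell^{8-d}$. For bounded $s$ the claim follows from \eqref{H}, so we assume that $s\ge s_0$ for a large constant $s_0$. We put
\begin{equation}\label{param}
t=s^{1/(2d+19)},\qquad\zeta=\ell/t,\qquad h=\zeta^{-4}.
\end{equation}
Since $s\le2\Delta\ell^8$, both $t$ and $\ell$ are large, and $\zeta\ge t$. The next lemma gains a small power of $s$ per branch.

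\begin{lemma}\label{onelevel}
Let $N/2\le n\le N$, and let $v_1,\dots,v_n$ be sites within distance $\ell$ of $Q$. Then
\[
I:=\sum\ \prod_{i=1}^nG_h(u_i-v_i)\,\mu_h(R_i)\le(Ct^{-1/2})^n,
\]
where the sum is over sites $u_i\in v_i+\Lambda_\ell$ and edge-disjoint polymers $R_i\ni u_i$.
\end{lemma}

We first derive the proposition by applying the lemma a bounded number of times along each branch.

\subsection{Proof of Proposition~\ref{repulsion}}

Let $m=4(2d+19)$, so that $t^{m/4}=s$.

\medskip
\emph{Step 1: Expansion of one branch.} Let $S\ni x,y$ with $|y-x|\ge\ell$. Choose a self-avoiding path from $x$ to $y$ in $S$, and complete the family of its individual edges. This cuts $S$ into an ordered sequence of pieces, one for each edge of the path.

Going from $x$ to $y$, we write $w_0=w_h+\mu_h$ for each piece in turn, and we call the piece \emph{marked} when the term $\mu_h$ is selected. We stop expanding after the $m$-th mark. Merging consecutive pieces that are not marked, we express $w_0(S)$ as a sum of terms indexed by lists
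\[
(U_1,u_1,R_1,v_1),\ \dots,\ (U_j,u_j,R_j,v_j),\ U_{j+1},\qquad0\le j\le m.
\]
Here $R_a$ is the $a$-th marked piece and $\{u_a,v_a\}$ is its edge on the path. With $v_0=x$, the polymer $U_a$ contains $v_{a-1}$ and $u_a$, while $U_{j+1}$ contains $v_j$ and $y$. Any of the $U_a$ may be a single vertex. The weight of the list is $\prod_{a\le j}w_h(U_a)\mu_h(R_a)$, multiplied by $w_h(U_{j+1})$ if $j<m$ and by $w_0(U_{j+1})$ if $j=m$. The list determines $S$ and the marks.

Call a list \emph{regular} if $j=m$ and $|v_a-v_{a-1}|\le\ell/(2m)$ for all $a\le m$.

\medskip
\emph{Step 2: Irregular lists.} By \eqref{mu}, the sum over $(U_a,u_a,R_a)$ with $v_a-v_{a-1}=v$ is at most
\[
p(v):=C\zeta^{-2}\sum_{|u-v|\le L}G_h(u).
\]
By \eqref{H}, $\|p\|_1\le C$ and $p\le C\br{\cdot}^{-d}$. If $p$ is restricted to $|v|>\ell/(2m)=t\zeta/(2m)$, both bounds improve by a factor $e^{-ct}$. On the same set, $G_h\le Ce^{-ct}g$.

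In an irregular list, either some $|v_a-v_{a-1}|$ exceeds $\ell/(2m)$, or $j<m$ and $|y-v_j|>\ell/(2m)$. Repeated use of \eqref{conv} therefore shows that
\begin{equation}\label{irr}
\text{the irregular lists have total weight at most }Ce^{-ct}\ell^{2-d}.
\end{equation}
In the same way, all the lists together have weight at most $C\ell^{2-d}$.

\medskip
\emph{Step 3: Conclusion.} Expand the $N$ polymers in \eqref{water}, and fix the set of indices whose lists are regular. There are $2^N$ such sets. Let $n$ be the size of the one chosen.

If $n<N/2$, we drop all disjointness constraints. By \eqref{irr}, the contribution is at most $(C\ell^{2-d})^Ne^{-ctN/2}\le(C\ell^{2-d}/s)^N$.

If $n\ge N/2$, we retain only the following constraint: for each $a\le m$, the $a$-th marked pieces of the $n$ regular lists are edge-disjoint. In a regular list $|y-v_m|\ge\ell/2$, so the sum over $U_{m+1}$ is at most $C\ell^{2-d}$. We then sum over the $a$-th quadruples of all regular lists, successively for $a=m,\dots,1$. Their starting points $v_{a-1}$ are within distance $\ell/2$ of $Q$, and $|u_a-v_{a-1}|\le\ell/(2m)+L\le\ell$. By Lemma~\ref{onelevel}, each of these $m$ sums is at most $\Delta^n(Ct^{-1/2})^n$. The contribution is thus at most
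\[
(C\ell^{2-d})^Nt^{-mn/2}\le(C\ell^{2-d}/s)^N.\tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{onelevel}}

Let $X$ be the set of triples $(i,u,R)$ with $i\le n$, $u\in v_i+\Lambda_\ell$, $R\ni u$ and $|R|\ge1$. Give it the measure
\[
\nu(i,u,R)=n^{-1}G_h(u-v_i)\,\mu_h(R).
\]
By \eqref{chi} and \eqref{mu}, $\nu(X)\le C_1$ for a constant $C_1\ge1$. Two triples \emph{conflict} if their polymers share an edge. Summing over the $n!$ orderings of the indices $i$ gives
\begin{equation}\label{symm}
I\le\frac{n^n}{n!}\,\nu^{\otimes n}(\text{no conflict})\le e^n\,\nu^{\otimes n}(\text{no conflict}).
\end{equation}

\medskip
\emph{Step 1: Most triples are good.} Call $(i,u,R)$ \emph{good} if
\begin{itemize}
\item[(i)] $|u-v_i|\ge\zeta/t$;
\item[(ii)] $\zeta^4t^{-2}\le|R|\le\zeta^4t^2$;
\item[(iii)] at least half of the vertices of $R$ lie in $u+\Lambda_\ell$.
\end{itemize}
The triples violating (i) have mass at most $C(\zeta/t)^2\zeta^{-2}$. By \eqref{sizes}, those violating (ii) have mass at most
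\[
C\chi_h\big(h\,\zeta^2t^{-1}+\zeta^{-2}t^{-1}\big)\le C/t.
\]
Let $h'=\zeta^{-4}t^{-2}$, and note that (ii) implies $\mu_h(R)\le e\,w_{h'}(R)$. If (ii) holds and (iii) fails, then $R$ has at least $c\zeta^4t^{-2}$ vertices outside $u+\Lambda_\ell$. Since $(h')^{1/4}\ell=\sqrt t$, such triples have mass at most
\[
C\chi_h\,\zeta^{-4}t^2\sum_{|y|>\ell}G_{h'}(y)\le C\zeta^{-2}t^2\ell^2e^{-c\sqrt t}\le C/t.
\]
Hence the triples that are not good have mass at most $C_2/t$. We set $\theta=(C_2+1)/t$, which is at most $1$ if $s_0$ is large.

\medskip
\emph{Step 2: Every set of mass greater than $\theta$ contains many conflicts.} Let $\nu(F)>\theta$, and let $\nu'$ be the restriction of $\nu$ to the good triples in $F$. Its mass is at least $1/t$. For a pair of triples with polymers $R,R'$, let $Y=|E(R)\cap E(R')|$.

By (ii) and (iii), a good polymer has at least $c\zeta^4t^{-2}$ edges within distance $4\ell$ of $Q$. There are at most $C\ell^d$ such edges in all. The Cauchy--Schwarz inequality gives
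\begin{equation}\label{first}
\int Y\,d\nu'\,d\nu'=\sum_e\nu'\big(e\in E(R)\big)^2\ge c\,\frac{(\zeta^4t^{-3})^2}{\ell^d}=c\,\ell^{8-d}t^{-14}.
\end{equation}
For the second moment, put $f(u)=G_h(u)\mathbf 1_{\{|u|\ge\zeta/t\}}$ and $H(b)=n^{-1}\sum_i(f*G_{h'})(b-v_i)$. Then
\[
\|H\|_2^2\le\|f\|_2^2\,\chi_{h'}^2\le C(\zeta/t)^{4-d}\zeta^4t^2=C\ell^{8-d}t^{2d-10}.
\]
By (i), (ii) and \eqref{tg}, we have $\nu'(y,y'\in V(R))\le e\sum_bH(b)G_0(y-b)G_0(y'-b)$. Using $Y\le\Delta|V(R)\cap V(R')|$, Young's inequality and \eqref{square}, we obtain
\begin{align}
\int Y^2\,d\nu'\,d\nu'&\le\Delta^2\sum_{y,y'}\nu'\big(y,y'\in V(R)\big)^2\notag\\
&\le C\sum_{b,b'}H(b)H(b')\,\big[(G_0*G_0)(b-b')\big]^2\le C\ell^{8-d}t^{2d-10}.\label{second}
\end{align}
Together, \eqref{first} and \eqref{second} give $\nu'\otimes\nu'(Y>0)\ge c\ell^{8-d}t^{-2d-18}$. Since $\nu(X)\le C_1$, some element of $F$ conflicts with a subset of $F$ of mass at least
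\[
\kappa:=c\,\ell^{8-d}t^{-2d-18}.
\]

\medskip
\emph{Step 3: Conclusion.} By \eqref{param}, $n\kappa\ge cs\,t^{-2d-18}/2=ct/2$, which exceeds $2C_1$ if $s_0$ is large. Lemma~\ref{KW} now gives $\nu^{\otimes n}(\text{no conflict})\le(2C_1\theta^{1/2})^n$. We conclude with \eqref{symm}.\qed

\section{Summation over scales}\label{SecSum}

In this section we prove Theorem~\ref{EIT}. We first bound $\rho_h(A)$ by a sum over binary trees, and then we sum over pairs of such trees.

\subsection{Skeletons}

Let $|A|=k+1\ge2$. A \emph{skeleton} on $A$ is a rooted binary tree whose leaves are the points of $A$, together with a position in $\Z^d$ for each of its $k$ internal nodes. Children are unordered, and positions need not be distinct. We call the internal nodes \emph{forks} and the $2k$ edges \emph{lines}.

For a line $e$, let $e^+$ and $e^-$ be the positions of the parent and of the child. The \emph{scale} of $e$ is the integer $j_e\ge0$ such that $\ell_e:=2^{j_e}\le\br{e^+-e^-}<2\ell_e$. Let $Q_e$ be the dyadic cube of side $\ell_e$ containing $e^+$. Let $N_e$ be the number of lines $e'$ of the same skeleton with $Q_{e'}=Q_e$. The weight of a skeleton $\tau$ is
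\[
\wt(\tau)=\prod_{e}\frac{\ell_e^{2-d}}{1+N_e\ell_e^{8-d}}.
\]

\begin{lemma}\label{skeleton}
For all $h\in(0,1]$, we have $\rho_h(A)\le C^k\sum_\tau\wt(\tau)$, where the sum is over the skeletons on $A$.
\end{lemma}

\begin{proof}
The quantity $\chi_h\rho_h(A)$ is the total $w_h$-weight of the pairs $(S,v)$ with $A\cup\{v\}\subset V(S)$. Given such a pair, root a spanning tree of $S$ at $v$, and keep only the paths from $v$ to the points of $A$. We call the common initial part of these paths the stem.

For a vertex $x$ of the resulting tree, let $b(x)$ be its number of children, plus one if $x\in A$. Where $b(x)\ge2$, resolve the branching into $b(x)-1\le\Delta$ forks placed at $x$. This produces a skeleton $\tau$ whose root is at the end of the stem. Its lines and the stem correspond to edge-disjoint paths of $S$, which we complete. The pair $(S,v)$ is determined by $v$ and the resulting polymers.

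Fix $\tau$. The sum over $v$ and over the polymer of the stem is at most $\chi_h$. Group the lines according to $Q_e$, drop the disjointness between different groups, and bound $w_h$ by $w_0$. There are at most $\Delta$ forks at each site, so $N_e\le2\Delta\ell_e^d$. Proposition~\ref{repulsion} therefore applies to each group, and the product of the resulting bounds is at most $C^k\wt(\tau)$.
\end{proof}

A \emph{diagram of order $k$} is a triple $\Gamma=(A,\tau,\tau')$, where $0\in A$, $|A|=k+1$, and $\tau,\tau'$ are skeletons on $A$. It remains to prove the following bound.

\begin{proposition}\label{diagrams}
The sum of $(\diam A)^{1/4}\wt(\tau)\wt(\tau')$ over all diagrams of order $k$ is at most $C^k$.
\end{proposition}

\subsection{Clusters and blocks}

We regard $\Gamma$ as the connected graph obtained by gluing $\tau$ and $\tau'$ along their leaves. The two skeletons are given different colours. Each of the $4k$ lines consists of two \emph{legs}, which inherit its colour and scale: an \emph{up-leg} attached to the child and a \emph{down-leg} attached to the parent. We also give each of the two roots an up-leg of infinite scale, which belongs to no line. A leaf then has one up-leg of each colour, and a fork has one up-leg and two down-legs.

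For $j\ge0$, a \emph{$j$-cluster} is a connected component of the graph that has all the nodes of $\Gamma$ and only the lines of scale less than $j$. The legs of a $j$-cluster $K$ are the legs of scale at least $j$ attached to its nodes. If $U$ of them are up-legs and $D$ are down-legs, we set
\[
\phi_j(K)=4U+2D-8 .
\]
There are two cases.
\begin{itemize}
\item If $K$ contains no leaf, it is a subtree made of $q\ge1$ forks of one colour. Then $U=1$, $D=q+1$ and $\phi_j(K)=2(q-1)$.
\item If $K$ contains a leaf, it has an up-leg of each colour, as one sees by following the ancestors of this leaf. Then $U\ge2$ and $\phi_j(K)\ge2(U+D-2)$.
\end{itemize}
It follows that $\phi_j(K)=0$ if $K$ is a single fork or if $(U,D)=(2,0)$, and that
\begin{equation}\label{phi}
\phi_j(K)\ge(U+D)/2\quad\text{in all other cases.}
\end{equation}

A \emph{block} is a set of nodes which, for some $j$, is a $j$-cluster with $(U,D)=(2,0)$. Each single leaf is a block, and so is the whole of $\Gamma$. Any two blocks are nested or disjoint, because this is true of clusters.

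A block has no down-leg. Hence it meets each skeleton in the full subtree below one node, and its two legs lead out of it. Moreover, every line with both ends in the block has a smaller scale than these two legs.

Let $K$ be a block that is not a single leaf. We define $\bar K$ by contracting each maximal proper sub-block of $K$ to a point. The graph $\bar K$ again consists of two binary trees glued along their leaves. So, for some $n_K\ge1$, it has $3n_K+1$ nodes and $4n_K$ lines. Every line of $\Gamma$ belongs to exactly one $\bar K$, and $\sum_Kn_K=k$.

For a node $z$ of $\bar K$, let $\osc(z)$ be the difference between the largest and the smallest scale among the lines of $\bar K$ at $z$. Put
\[
\osc(\Gamma)=\sum_K\sum_{z\in\bar K}\osc(z).
\]

We build a spanning tree $\mathcal T$ of $\Gamma$ by examining the lines in order of non-decreasing scale, and keeping those that join two different components. It restricts to a spanning tree of every cluster. Consequently it induces a spanning tree of every $\bar K$. The $n_K$ other lines of $\bar K$ are called \emph{loop lines}, and we declare one of them \emph{special}.

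\begin{lemma}\label{power}
For every diagram, $\prod_{e\in\mathcal T}\ell_e^{2}\prod_{e\notin\mathcal T}\ell_e^{-6}\le2^{-\osc(\Gamma)/2}$.
\end{lemma}

\begin{proof}
Let $n_j$ be the number of lines of scale at least $j$, and let $t_j$ be the number of those that are in $\mathcal T$. There are $t_j+1$ $j$-clusters. Together they have $n_j+2$ up-legs and $n_j$ down-legs, so that $\sum_K\phi_j(K)=6n_j-8t_j$. The product in the statement is therefore equal to $2^{-\Phi}$, where
\[
\Phi=\sum_{j\ge1}\big(6(n_j-t_j)-2t_j\big)=\sum_{j\ge1}\ \sum_{j\text{-clusters }K'}\phi_j(K').
\]
Fix a node $z$ of some $\bar K$. Let $e$ and $e'$ be lines of $\bar K$ at $z$ of smallest and largest scale, and let $j_e<j\le j_{e'}$. Consider the $j$-cluster $K'$ that contains both ends of $e$. It is contained in $K$, since $j\le j_{e'}$. It contains all of $z$: if $z$ is a contracted block, the lines inside it have scale less than $j_e$. Hence the half of $e'$ at $z$ is a leg of $K'$.

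Clearly $K'$ is not a single fork. We claim that it does not have $(U,D)=(2,0)$ either. Otherwise it would be a block, and $e'$ would lead out of it. Since $e'$ lies inside $K$, it would be a proper sub-block of $K$, and $e$ would have been contracted in $\bar K$. This is a contradiction.

So \eqref{phi} applies to $K'$, and this leg contributes at least $1/2$ to $\Phi$ for each of $\osc(z)$ values of $j$. Different pairs $(K,z)$ give different legs. Thus $\Phi\ge\osc(\Gamma)/2$.
\end{proof}

\subsection{Proof of Proposition~\ref{diagrams}}

\emph{Step 1: Encoding.} We describe a diagram by four pieces of data.
\begin{itemize}
\item[(a)] Its \emph{pattern}, defined recursively from the block $K=\Gamma$. We record the spanning tree of $\bar K$ as a rooted plane tree, with the halves of the loop lines and the two legs of $K$ left attached to it. We record the colour and direction of every leg, and we flag the two halves of the special line. At each contracted point we insert the pattern of the corresponding block, which is empty for a single leaf. We also flag the leaf located at $0$.
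\item[(b)] The scales of all the legs.
\item[(c)] The displacement $e^+-e^-$ of each line of $\mathcal T$.
\item[(d)] The matching between the up-legs and the down-legs of the loop lines that are not special.
\end{itemize}
A sub-block has exactly one leg of each colour, so there is no ambiguity in how it is attached. Thus (a) determines the nodes of $\Gamma$, the tree $\mathcal T$ and the special lines. Then (c) determines all the positions, and (d) determines the remaining lines. The encoding is therefore injective.

The graphs $\bar K$ have at most $4k$ nodes in total, each with at most three legs. A pattern can hence be written as a word of length at most $Ck$ in a fixed finite alphabet, and there are at most $C^k$ patterns.

\medskip
\emph{Step 2: Sum over \textnormal{(d)} and \textnormal{(c)}.} Fix data (a) and (b) that arise from at least one diagram. They determine $\osc(\Gamma)$.

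Once (c) is also given, each down-leg has a known colour, scale and position. The numbers $N_e$ are then known, since they count the down-legs of a given colour and scale in a dyadic cube. In particular, they do not depend on (d).

An up-leg of scale $\log_2\ell$ must be matched to a down-leg of the same colour and scale, at distance less than $2\ell$. This partner lies in one of at most $5^d$ dyadic cubes of side $\ell$. A cube that contains $N$ such down-legs contributes at most
\[
N\cdot\frac{\ell^{2-d}}{1+N\ell^{8-d}}\le\ell^{-6}.
\]
A special line contributes at most $\ell_e^{2-d}\le\ell_e^{-6}\ell_e^{-1}$. A line of $\mathcal T$ has at most $C\ell_e^d$ possible displacements, so it contributes at most $C\ell_e^2$.

Let $J$ be the sum of the scales of the special lines. By Lemma~\ref{power}, the sum of $\wt(\tau)\wt(\tau')$ over (c) and (d) is at most
\begin{equation}\label{cd}
C^k\,2^{-\osc(\Gamma)/2}\,2^{-J}.
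\end{equation}

\medskip
\emph{Step 3: Sum over \textnormal{(b)} and \textnormal{(a)}.} The two halves of a line of $\mathcal T$ have the same scale, and these lines connect $\bar K$. So the scales in $\bar K$ are determined by the scale of its special line, together with at most two differences at each node $z$. Each of these differences is at most $\osc(z)$ in absolute value.

In particular, no scale exceeds $J+\osc(\Gamma)$, which gives $\diam A\le8k\,2^{J+\osc(\Gamma)}$. After multiplying \eqref{cd} by $(\diam A)^{1/4}$, we are left with $C^k2^{-\osc(\Gamma)/4}2^{-3J/4}$. The sum of this quantity over (b) is bounded by a product of at most $5k$ convergent series, one for each node and one for each special line. Summing over (a) finishes the proof.\qed

\begin{proof}[Proof of Theorem~\ref{EIT}]
Lemma~\ref{skeleton} and Proposition~\ref{diagrams} give \eqref{moments}. For the last assertion, expand
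\[
E_h\otimes E_h\big[(1+u)^{|V(S)\cap V(S')|-1}\big]=\sum_{A\ni0}u^{|A|-1}\rho_h(A)^2\le\sum_{k\ge0}(Cu)^k,
\]
and take $u>0$ small.
\end{proof}

\section{Variance estimates}

We now bring back the environment. For $h\in(0,1]$ and $|F|\le1$, define
\[
W_x(F)=\frac1{\chi_h}\sum_{S\ni x}|V(S)|\,w_h(S)\,\xi(S)\,F(S-x),\qquad W_x=W_x(1).
\]
Then $\EE W_x(F)=E_h[F]$ and $W_0=\chi_h^\xi/\chi_h$.

\begin{proposition}\label{variance}
If $\sigma$ is smaller than a constant depending only on $d$ and $L$, then $\Var\,W_x(F)\le C\sigma$. Moreover, for every $1$-Lipschitz function $\varphi$ and every $r\ge1$,
\[
\Var\Big(\frac1{|\Lambda_r|}\sum_{x\in\Lambda_r}\varphi(W_x(F))\Big)\le Cr^{-1/8}.
\]
\end{proposition}

\begin{proof}
Writing $\xi_e=1+(\xi_e-1)$ gives the orthogonal expansion
\begin{equation}\label{chaos}
W_0(F)=\sum_BE_h\big[F\mathbf 1_{\{B\subset E(S)\}}\big]\prod_{e\in B}(\xi_e-1)
\end{equation}
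over finite sets of edges $B$. This is an algebraic identity if $F$ has finite support. The bounds below extend it to all $F$, by dominated convergence.

For $B\ne\emptyset$, let $A$ consist of $0$ and the endpoints of the edges of $B$, and write $|A|=k+1$. The term indexed by $B$ has second moment at most $\sigma^{2|B|}\rho_h(A)^2$. We have $2|B|\ge k$, and a given $A$ arises from at most $2^{\Delta k}$ sets $B$. By \eqref{moments},
\[
\Var\,W_0(F)\le\sum_{k\ge1}(C2^\Delta\sigma)^k\le C\sigma .
\]
Let $W_0^{(a)}(F)$ be the part of \eqref{chaos} with $A\subset\Lambda_a$, and let $W_x^{(a)}(F)$ be its translate. The omitted terms have $\diam A>a$, so the same computation gives
\[
\EE\big[(W_x(F)-W_x^{(a)}(F))^2\big]\le Ca^{-1/4}.
\]
The variables $\varphi(W_x^{(a)}(F))$ have bounded variance, and two of them are independent when their indices are more than $2a$ apart. The variance in the statement is therefore at most $Ca^{-1/4}+C(a/r)^d$. We take $a=\sqrt r$.
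\end{proof}

\begin{proof}[Proof of Theorem~\ref{shape}]
The quantity $E^\xi_{h,r}[F(S-x)]$ is the ratio of the averages of $W_x(F)$ and of $W_x$ over $\Lambda_r$. By Proposition~\ref{variance} and Chebyshev's inequality, both averages are within $\varepsilon/4$ of their means, except on an event of probability at most $C\varepsilon^{-2}r^{-1/8}$. In that case the ratio is within $\varepsilon$ of $E_h[F]$.
\end{proof}

\section{Quenched convergence}

It remains to transfer these estimates to the origin. We do so by attaching polymers to paths on which the weights are not small.

A nearest-neighbour edge satisfies $\xi_e\ge1/2$ with probability at least $1-4\sigma^2$. For small $\sigma$, these edges have a unique infinite cluster $\mathcal G$. We fix $\sigma_0$ so that, for all $\sigma\le\sigma_0$, $h\in(0,1]$ and $|F|\le1$,
\begin{equation}\label{small}
\PP(0\in\mathcal G)\ge9/10,\qquad\Var\,W_x(F)\le1/200 .
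\end{equation}
In particular $\PP(\mathcal C)>0$. The infinite cluster of edges with positive weight is also unique \cite{BK89}. So, almost surely on $\mathcal C$, the origin is joined to $\mathcal G$ by a path with positive weights.

By the theorem of Antal and Pisztora \cite{AP96}, there is a deterministic $\alpha<\infty$, depending on the law of $\xi_e$, with the following property. Almost surely, for every $y\in\mathcal G$, the graph distance in $\mathcal G$ satisfies
\begin{equation}\label{AP}
\mathrm{dist}_{\mathcal G}(y,y')\le\alpha|y-y'|\quad\text{for all but finitely many }y'\in\mathcal G .
\end{equation}

\paragraph{Grafting.} Let $S_1,\dots,S_q$ be vertex-disjoint polymers. Let $\gamma$ be a finite connected subgraph that contains $0$ and meets each $S_i$. Start from the union of the $S_i$ and the vertices of $\gamma$. Go through the edges of $\gamma$ in a fixed order, and add those that join two different components. The result is a polymer containing $0$, which we call the \emph{graft} of the $S_i$ on $\gamma$.

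\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: Tightness.} Almost surely on $\mathcal C$, there is $C_\xi<\infty$ such that each $y\in\mathcal G$ is joined to $0$ by a path $\gamma$ with at most $C_\xi\br y$ edges, all of weight at least $1/C_\xi$. This follows from \eqref{AP}. Grafting a polymer $S\ni y$ on $\gamma$ is an at most $2^{|\gamma|}$-to-one map. It adds only edges of $\gamma$, and it does not decrease the number of vertices. After enlarging $C_\xi$, we get
\begin{equation}\label{graft}
W_0\ge e^{-C_\xi\br y}\,W_y\qquad\text{for all }y\in\mathcal G\text{ and }h\in(0,1].
\end{equation}

Let $\mathcal B(h,r)$ be the event that $W_y\ge1/2$ holds for fewer than three fifths of the sites $y\in\Lambda_r$. On this event, the average of $\min(W_y,1)$ over $\Lambda_r$ is less than $4/5$. By \eqref{small}, its mean is at least $9/10$. Proposition~\ref{variance} thus gives
\begin{equation}\label{B}
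\PP(\mathcal B(h,r))\le Cr^{-1/8}.
\end{equation}
By the ergodic theorem, there is an almost surely finite $r_\xi\ge1$ such that $\mathcal G$ contains at least half of $\Lambda_r$ for all $r\ge r_\xi$. With \eqref{graft}, we find that
\begin{equation}\label{lower}
W_0\ge\tfrac12e^{-C_\xi r}\qquad\text{on }\ \mathcal C\cap\{r\ge r_\xi\}\cap\mathcal B(h,r)^c .
\end{equation}
Neither $C_\xi$ nor $r_\xi$ depends on $h$. Since also $\EE W_0=1$, the tightness of $\log W_0$ follows.

\medskip
\emph{Step 2: Proof of \eqref{gamma}.} Fix $b>1$, and set $h_i=\exp(-b^i)$ and $r_i=b^{i/2}$. We apply the Borel--Cantelli lemma, using \eqref{B} and \eqref{lower} for the lower bound and Markov's inequality for the upper bound. Almost surely on $\mathcal C$, for all large $i$,
\[
\tfrac12\exp(-C_\xi b^{i/2})\le\chi^\xi_{h_i}/\chi_{h_i}\le i^2 .
\]
By \eqref{chi}, this proves \eqref{gamma} along $(h_i)$. As $\chi_h^\xi$ is monotone in $h$, all limit points in \eqref{gamma} lie in $[1/(2b),b/2]$. We then let $b\downarrow1$ along a sequence.

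\medskip
\emph{Step 3: Boxes containing many polymers.} Markov's inequality and the Borel--Cantelli lemma give $\limsup Z_n^{1/n}\le\lambda$. For the converse, fix $\varepsilon\in(0,1/4)$. Let $h$ be small and let $D=\lceil h^{-1/3}\rceil$. Define $\mathcal S$ to be the set of polymers $S\ni0$ that are contained in $\Lambda_D$ and satisfy $h^{-1/2}\le|S|\le h^{-2}$.

By \eqref{H}, \eqref{chi} and \eqref{sizes},
\[
1-P_h(\mathcal S)\le\frac1{\chi_h}\Big(Ch^{-1/4}+e^{-1/(2h)}\chi_{h/2}+2h^{-2}\sum_{|y|>D}G_h(y)\Big),
\]
which tends to $0$ as $h\downarrow0$. The three terms account for polymers that are too small, too large, and not contained in $\Lambda_D$.

Call a site $y$ \emph{useful} if
\begin{itemize}
\item $y\in\mathcal G$;
\item the inequality in \eqref{AP} holds for all $y'\in\mathcal G$ with $|y'-y|\ge3D$;
\item $W_y(\mathbf 1_{\mathcal S})\ge1/2$.
\end{itemize}
By \eqref{small}, \eqref{AP} and Chebyshev's inequality, $y$ is useful with probability at least $3/4$ when $h$ is small.

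Suppose that $y$ is useful. Since $\chi_h\ge1$, the pigeonhole principle provides a size $n(y)\in[h^{-1/2},h^{-2}]$ such that
\begin{equation}\label{box}
\sum_{S\in y+\mathcal S,\ |S|=n(y)}\xi(S)\ge\tfrac14h^4\lambda^{n(y)}\ge(\lambda e^{-\varepsilon})^{n(y)}.
\end{equation}
The last inequality holds for small $h$. We fix $h$ so that all of the above holds and $12\alpha h^{1/6}\le\varepsilon/2$.

\medskip
\emph{Step 4: Proof of \eqref{growth}.} Let $y_1,y_2,\dots$ be the successive useful sites among $(3Di,0,\dots,0)$, $i\ge1$. By the ergodic theorem, $|y_q|\le6Dq$ for all large $q$. The boxes $y_i+\Lambda_D$ are disjoint.

Given a large $n$, let $q$ be maximal with $n(y_1)+\dots+n(y_q)\le(1-\varepsilon)n$. This sum is then at least $(1-2\varepsilon)n$, and $q\le h^{1/2}n$. Let $\gamma$ be the union of a fixed path with positive weights from $0$ to $y_1$, and of shortest paths in $\mathcal G$ from $y_i$ to $y_{i+1}$ for $i<q$. These shortest paths have total length at most $6\alpha Dq\le12\alpha h^{1/6}n$. Hence $|\gamma|\le\varepsilon n$ for large $n$.

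For each $i\le q$, choose $S_i\in y_i+\mathcal S$ of size $n(y_i)$, and graft these polymers on $\gamma$. The graft has size at most $n$, and it meets the infinite connected graph $\mathcal G$. We can therefore bring its size to exactly $n$ by repeatedly adding an edge of $\mathcal G$ that leads to a new vertex.

In total, at most $2\varepsilon n$ edges have been added to the $S_i$. Apart from those of the fixed path, they all have weight at least $1/2$. The final polymer and the set of added edges determine $(S_i)_{i\le q}$. So the map from $(S_i)_{i\le q}$ to the final polymer is at most $e^{n\mathsf H(2\varepsilon)}$-to-one, where $\mathsf H(u)=-u\log u-(1-u)\log(1-u)$.

Using \eqref{box}, we obtain, almost surely on $\mathcal C$ and for all large $n$,
\[
Z_n\ge c_\xi\,2^{-2\varepsilon n}\,e^{-n\mathsf H(2\varepsilon)}\,e^{-\varepsilon n}\,\lambda^{(1-2\varepsilon)n},
\]
with $c_\xi>0$ independent of $n$. Letting $n\to\infty$ and then $\varepsilon\downarrow0$ proves \eqref{growth}.
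\end{proof}

\begin{remark}
The polymer rooted at $0$ gives probability $W_0(\mathbf 1_{\mathcal A})/W_0$ to an event $\mathcal A$. By tightness and Markov's inequality, if $P_h(\mathcal A_h)\to0$, then the quenched probability of $\mathcal A_h$ tends to $0$ in $\PP(\,\cdot\mid\mathcal C)$-probability. The same argument, with \eqref{H} and \eqref{chi}, shows that a uniformly chosen vertex of the quenched polymer lies at distance of order $h^{-1/4}$ from the origin. In this sense the exponent $\nu=1/4$ is also unchanged.
\end{remark}

\appendix

\section{Samples without conflicts}

The following is a weighted form of the argument of Kleitman and Winston \cite{KW82}.

\begin{lemma}\label{KW}
Let $\nu$ be a measure on a countable set $X$ with $\nu(X)\le C_1$, where $C_1\ge1$. Let ``conflict'' be a symmetric and reflexive relation on $X$, and let $\theta\in(0,1]$ and $\kappa>0$. Suppose that every $F\subset X$ with $\nu(F)>\theta$ has an element that conflicts with a subset of $F$ of mass at least $\kappa$. Then, for $n\ge2C_1/\kappa$,
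\[
\nu^{\otimes n}\big(\{(b_1,\dots,b_n):b_i\text{ and }b_j\text{ do not conflict for any }i\ne j\}\big)\le(2C_1\theta^{1/2})^n .
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $X$ is finite. For each $F$ with $\nu(F)>\theta$, fix an element $b(F)$ as in the hypothesis.

Let $B=\{b_1,\dots,b_n\}$ come from a sample without conflicts. Start with $F=X$, and repeat the following step while $\nu(F)>\theta$. If $b(F)\notin B$, delete $b(F)$ from $F$. If $b(F)\in B$, record it and delete from $F$ all the elements that conflict with it.

Each recorded element removes mass at least $\kappa$. So the set $B_0$ of recorded elements has at most $C_1/\kappa\le n/2$ members. The elements of $B\setminus B_0$ are never deleted, so they belong to the final set $F$, whose mass is at most $\theta$. This final set depends only on $B_0$, because the procedure runs identically when $B$ is replaced by $B_0$.

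There are at most $2^n$ choices for the indices of the recorded elements. Summing over their values gives at most $C_1^n$. Summing then over the other coordinates gives at most $\theta^{n/2}$.
\end{proof}

\end{document}
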